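\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Geometric series of positive linear operators: a short proof of the convergence theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Abel, Ivan and P\u alt\u anea proved that the normalized geometric series of a sequence of positive linear operators converge, in a weighted norm, to an inverse of the second derivative. We derive their theorem, in its full generality, from the concavity of one auxiliary function. Their inverse Voronovskaya theorem follows in a few lines, with two of its three conditions on the sequence removed.

\textit{Key words:} positive linear operators, geometric series, concave functions, Moreau envelope, inverse Voronovskaya theorem, Bernstein operators.
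\end{abstract}

\section{Introduction. Notation}

Let $L:C[0,1]\to C[0,1]$ be a positive linear operator which preserves linear functions, and let $L^k$ be its iterates, with $L^0=I$. We are concerned with the series
\begin{equation}\label{geom}
G_L=\sum_{k=0}^{\infty}L^k,
\end{equation}
acting on functions which vanish at both endpoints.

The limit of such series was first found for the Bernstein operators, by P\u alt\u anea~\cite{P}. Other proofs and variants are in \cite{Ab}, \cite{AIP0}, \cite{Ra}. Abel, Ivan and P\u alt\u anea then proved a convergence theorem for a general class of operators \cite[Theorem~4]{AIP} and deduced an inverse Voronovskaya theorem \cite[Theorem~5]{AIP}. Gonska, Ra\c sa and St\u anil\u a~\cite{GRS} treated a Bernstein--Durrmeyer family by means of its eigenstructure, and obtained rates by smoothing. For later work, including a semigroup approach, see \cite{AAR}, \cite{GP1}, \cite{GP2}. We have not consulted these last three papers in full, and we compare our proof with those of \cite{AIP} and \cite{GRS}.

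The theorem of \cite{AIP} concerns bounded functions which may oscillate near the endpoints. Its proof first treats $f\in C[0,1]$, by estimating the Taylor remainder of a second antiderivative which changes with the operator. A second step passes to general $f$ by a truncation and two cut-off functions. The arguments of \cite{GRS} cover the case $f\in C[0,1]$ for one family of operators.

In this note both steps are replaced by a single one-sided inequality, valid at once for all admissible $f$. No remainder is estimated, and the endpoints need no separate treatment. We use only the Neumann series, the tangent inequality for concave functions and dominated convergence.

The tools are known. Applying $G_L$ to an approximate equation for a second antiderivative is the plan of \cite{AIP}, and Lemmas~\ref{LG} and~\ref{LF} are essentially there; we prove what we need of them. Comparison with parabolas goes back to Korovkin~\cite{Ko}. The envelope (\ref{env}) is Moreau's \cite{Mo}, also called the sup-convolution (see \cite{LL}). Comparison with supersolutions is a standard method for monotone schemes (see \cite{BS}). Our contribution is the way these are combined in the proof of Theorem~\ref{T1}.

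We use the following notation:
\begin{description}\setlength{\itemsep}{0ex}
\item[$B{[0,1]}$,] the bounded real functions on $[0,1]$, with the sup norm $\|\cdot\|$;
\item[$C^k(0,1)$,] the functions on $[0,1]$ which are $k$ times continuously differentiable on $(0,1)$, with $C(0,1)=C^0(0,1)$;
\item[$\Pi_1$,] the polynomials of degree at most one;
\item[$e_j$, $\psi$,] the functions $e_j(x)=x^j$ and $\psi(x)=x(1-x)$.
\end{description}
The series (\ref{geom}) will act on the space
$$C_\psi[0,1]:=\{\psi g\,|\;g\in B[0,1]\cap C(0,1)\},\qquad
\|h\|_\psi:=\sup_{x\in(0,1)}\frac{|h(x)|}{\psi(x)}.$$
This is a subspace of $C[0,1]$. It is complete in $\|\cdot\|_\psi$, since division by $\psi$ maps it isometrically onto the bounded continuous functions on $(0,1)$.

\section{The class $\Lambda$ and its geometric series}

\begin{definition}
A positive linear operator $L:C[0,1]\to C[0,1]$ belongs to the class $\Lambda$ if it preserves linear functions and $\|L(\psi)\|_\psi<1$.
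\end{definition}

In \cite{AIP} the operator of linear interpolation at $0$ and $1$ is excluded from $\Lambda$. We do not need this restriction.

The moments of $L$ are $M^k(x):=L((e_1-xe_0)^k)(x)$. The function $\psi+(e_1-xe_0)^2$ is linear and takes the value $\psi(x)$ at $x$. Hence
\begin{equation}\label{M2}
M^2=\psi-L(\psi).
\end{equation}

\begin{lemma}\label{LG}
If $L\in\Lambda$, then (\ref{geom}) defines a positive linear operator on $C_\psi[0,1]$, and
\begin{equation}\label{inv}
G_L(h-L(h))=h\quad\mbox{for }h\in C_\psi[0,1],\qquad G_L(M^2)=\psi.
\end{equation}
In particular, for $h\in C_\psi[0,1]$ and $c\ge0$,
\begin{equation}\label{cmp}
|h|\le cM^2\quad\mbox{implies}\quad|G_L(h)|\le c\,\psi.
\end{equation}
\end{lemma}

\par{\bf Proof.} We have $|L(h)|\le\|h\|_\psi L(\psi)$, so $L$ acts on $C_\psi[0,1]$ with norm at most $\|L(\psi)\|_\psi<1$. Thus the Neumann series (\ref{geom}) converges to $(I-L)^{-1}$, and it is positive because its terms are. Taking $h=\psi$ and using (\ref{M2}) gives $G_L(M^2)=\psi$. Positivity then gives (\ref{cmp}). \hfill$\Box$

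\section{Convergence in the space $C_\psi[0,1]$}

The limit operator is defined, for $f\in B[0,1]\cap C(0,1)$, by
$$F(f)(x):=(1-x)\int_0^x tf(t)\,dt+x\int_x^1(1-t)f(t)\,dt,\qquad x\in[0,1].$$

\begin{lemma}\label{LF}
We have $F(f)\in C_\psi[0,1]\cap C^2(0,1)$, $F(f)''=-f$ on $(0,1)$, and
\begin{equation}\label{L1}
|F(f)|\le\psi\int_0^1|f(t)|\,dt.
\end{equation}
\end{lemma}

\par{\bf Proof.} On $(0,1)$ we have $F(f)'(x)=-\int_0^xtf(t)\,dt+\int_x^1(1-t)f(t)\,dt$, and so $F(f)''=-f$. For (\ref{L1}), use $t\le x$ in the first integral defining $F(f)$ and $1-t\le1-x$ in the second. \hfill$\Box$

\medskip
Let $(L_n)_n$ be a sequence in $\Lambda$, with moments $M_n^k$ and geometric series $G_n$. Put
\begin{gather*}
\nu_n:=1-\|L_n(\psi)\|_\psi,\qquad
\alpha_n:=M_n^2/\psi\ \mbox{ on }(0,1),\qquad\alpha_n(0)=\alpha_n(1):=\nu_n,\\
\eta_n:=\frac1{\nu_n}\sup_{x,y\in[0,1]}|\alpha_n(x)-\alpha_n(y)|,\qquad
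\beta_n:=\sup_{x\in(0,1)}\frac{M_n^4(x)}{M_n^2(x)}.
\end{gather*}
By (\ref{M2}), $0<\nu_n\le\alpha_n\le1$, and $\nu_n,\alpha_n,\eta_n$ are the quantities so denoted in \cite{AIP}. The condition $\beta_n\to0$ says that $M_n^4={\rm o}(M_n^2)$ uniformly. Thus part $(ii)$ below is \cite[Theorem~4]{AIP}.

\begin{theorem}\label{T1}
Let $L_n\in\Lambda$, $n\in\mathbb N$, with $\beta_n\to0$, and let $f\in B[0,1]\cap C(0,1)$.
\begin{itemize}
\item[$(i)$] We have $\displaystyle\lim_{n\to\infty}\|G_n(M_n^2f)-2F(f)\|_\psi=0$.
\item[$(ii)$] If also $\eta_n\to0$, then $\displaystyle\lim_{n\to\infty}\|\alpha_nG_n(\psi f)-2F(f)\|_\psi=0$.
\end{itemize}
\end{theorem}

\par{\bf Proof.} $(i)$ For $\lambda>0$ define
\begin{equation}\label{env}
f_\lambda(t):=\sup_{x\in(0,1)}\{f(x)-\lambda(t-x)^2\},\qquad t\in[0,1].
\end{equation}
This is a supremum of functions with Lipschitz constant $2\lambda$, so it is continuous. For $t\in(0,1)$ we have $f(t)\le f_\lambda(t)\le\|f\|$, and only the points $x$ with $\lambda(t-x)^2\le2\|f\|$ matter in the supremum. Hence $f_\lambda(t)\to f(t)$ as $\lambda\to\infty$, and by dominated convergence
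\begin{equation}\label{d}
d_\lambda(f):=\int_0^1(f_\lambda(t)-f(t))\,dt\to0\qquad(\lambda\to\infty).
\end{equation}

Put $w:=2F(f_\lambda)$ and fix $x\in(0,1)$. The continuous function
$$\varphi(t):=w(t)+f(x)(t-x)^2-\frac\lambda6(t-x)^4,\qquad t\in[0,1],$$
is concave, because by (\ref{env})
$$\varphi''(t)=2\big[f(x)-\lambda(t-x)^2-f_\lambda(t)\big]\le0,\qquad t\in(0,1).$$
So $\varphi$ lies below its tangent at $x$, and $L_n$ preserves that tangent. Therefore $L_n(\varphi)(x)\le\varphi(x)$, that is,
$$L_n(w)(x)+f(x)M_n^2(x)-\frac\lambda6M_n^4(x)\le w(x).$$
Since $w$ does not depend on $x$, we have the following inequality in $C_\psi[0,1]$:
$$M_n^2f\le w-L_n(w)+\frac{\lambda\beta_n}6\,M_n^2.$$
Apply $G_n$. By (\ref{inv}), and by (\ref{L1}) for the function $f_\lambda-f$,
$$G_n(M_n^2f)\le 2F(f_\lambda)+\frac{\lambda\beta_n}6\,\psi
\le2F(f)+\Big(2d_\lambda(f)+\frac{\lambda\beta_n}6\Big)\psi.$$
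The same inequality holds for $-f$. Together they give
\begin{equation}\label{est}
\|G_n(M_n^2f)-2F(f)\|_\psi\le2\max\{d_\lambda(f),d_\lambda(-f)\}+\frac{\lambda\beta_n}6.
\end{equation}
Let $n\to\infty$ and then $\lambda\to\infty$. By (\ref{d}) we obtain $(i)$.

$(ii)$ Fix $x\in(0,1)$. Since $|\alpha_n(x)-\alpha_n|\le\eta_n\nu_n\le\eta_n\alpha_n$, we have
$$|\alpha_n(x)\psi f-M_n^2f|\le\eta_n\|f\|M_n^2.$$
Using (\ref{cmp}) and evaluating at $x$, we get
$$|\alpha_n(x)G_n(\psi f)(x)-G_n(M_n^2f)(x)|\le\eta_n\|f\|\,\psi(x).$$
Hence $(ii)$ follows from $(i)$. \hfill$\Box$

\begin{remark}\label{R1}
{\rm The proof also gives rates. If $f$ has Lipschitz constant $K$, then $d_\lambda(\pm f)\le\sup_{s\ge0}(Ks-\lambda s^2)=K^2/(4\lambda)$. Optimizing (\ref{est}) in $\lambda$ yields
$$\|\alpha_nG_n(\psi f)-2F(f)\|_\psi\le K\sqrt{\beta_n/3}+\eta_n\|f\|.$$}
\end{remark}

\section{Inverse Voronovskaya theorem}

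Converses of Voronovskaya's formula have long been obtained by the parabola technique; see \cite{BB}, \cite{LS}. In \cite[Theorem~5]{AIP} the following statement is derived from the geometric series under two further conditions, namely $\eta_n\to0$ and
\begin{equation}\label{extra}
L_n(\psi|\alpha_n-\alpha_n(x)e_0|)(x)={\rm o}(\nu_n^2\psi(x))\quad\mbox{uniformly in }x.
\end{equation}
Part $(i)$ of Theorem~\ref{T1} makes both unnecessary.

\begin{theorem}\label{T2}
Let $L_n\in\Lambda$, $n\in\mathbb N$, with $\beta_n\to0$. Suppose that $f\in C_\psi[0,1]+\Pi_1$ and $g\in B[0,1]\cap C(0,1)$ satisfy
$$\varepsilon_n:=\Big\|\frac1{\alpha_n}(L_n(f)-f)-g\psi\Big\|_\psi\to0.$$
Then $f\in C^2(0,1)$ and $f''=2g$ on $(0,1)$.
\end{theorem}

\par{\bf Proof.} Subtracting a linear function, we may assume $f\in C_\psi[0,1]$. The hypothesis gives $|f-L_n(f)+M_n^2g|\le\varepsilon_nM_n^2$. By (\ref{inv}) and (\ref{cmp}),
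$$\|f+G_n(M_n^2g)\|_\psi\le\varepsilon_n.$$
Theorem~\ref{T1}~$(i)$ now shows that $f=-2F(g)$, and Lemma~\ref{LF} completes the proof. \hfill$\Box$

\section{Applications}

\subsection{Bernstein operators}

For $B_n(f)(x)=\sum_{k=0}^n\binom nkx^k(1-x)^{n-k}f(k/n)$, $n\ge2$, the classical moment formulas are
$$M_n^2=\frac\psi n,\qquad M_n^4=\frac\psi{n^2}\Big[\Big(3-\frac6n\Big)\psi+\frac1n\Big].$$
Thus $\alpha_n=1/n$, $\eta_n=0$ and $\beta_n\le3/(4n)$, so both theorems apply. If $f$ has Lipschitz constant $K$, Remark~\ref{R1} gives
$$\Big\|\frac1n\sum_{k=0}^\infty B_n^k(\psi f)-2F(f)\Big\|_\psi\le\frac K{2\sqrt n}.$$

\subsection{Durrmeyer type and Meyer-K\"onig and Zeller type operators}

In \cite[Section~6]{AIP} it is shown that the Bernstein--Durrmeyer type operators $U_n^\rho$ and the symmetrized Meyer-K\"onig and Zeller operators $Z_n^\star$ belong to $\Lambda$ and satisfy $\beta_n\to0$ and $\eta_n\to0$. Both theorems therefore apply to them. The separate verification of (\ref{extra}) for $Z_n^\star$ is no longer needed.

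\subsection{A sequence for which $\eta_n$ does not tend to zero}

For $n\ge2$ let
$$L_n(f)(x):=\frac{1+x}2\,B_n(f)(x)+\frac{1-x}2\,f(x).$$
The moments of positive order are those of $B_n$ multiplied by $(1+x)/2$. Hence $L_n\in\Lambda$, $\beta_n\le3/(4n)$, $\alpha_n(x)=(1+x)/(2n)$ on $(0,1)$, and $\eta_n=1$. Theorem~\ref{T1}~$(i)$ and Theorem~\ref{T2} apply to this sequence, although the hypotheses of \cite{AIP} fail.

For $f=e_0+e_1$ we have $\psi f=2nM_n^2$, so (\ref{inv}) gives $\alpha_nG_n(\psi f)=e_1-e_3$ for every $n$. This is not $2F(f)$, since its second derivative is $-6e_1$. Thus the condition $\eta_n\to0$ cannot be omitted from Theorem~\ref{T1}~$(ii)$.

\end{document}
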